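# Weakly extendible cardinals and stationary logic: a proof without square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchino and Sakai characterized weakly extendible cardinals by the weak compactness of infinitary second-order logic and, if $V=L$, by that of infinitary stationary logic. Their proof of the second characterization uses Jensen's global square. We replace this by one Skolem hull argument. It shows that, in $L$, a sentence with a single stationary quantifier recognizes the uncountable sets $V_\theta$. Both characterizations then follow from the same diagram argument.

## 1. The theorem

We work in ZFC with the definitions of [3]. An uncountable cardinal $\kappa$ is **weakly extendible** if $2^{<\kappa}=\kappa$ and the following holds. Whenever $\theta>\kappa$ and $M\prec V_\theta$, with $\kappa+1\subseteq M$ and $|M|=\kappa$, there are an ordinal $\bar\theta$ and an elementary embedding
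$$j:M\to V_{\bar\theta}\quad\text{with}\quad j\restriction\kappa=\mathrm{id}\quad\text{and}\quad j(\kappa)>\kappa .$$

A theory is **${<}\kappa$-satisfiable** if each of its subsets of size less than $\kappa$ has a model. An uncountable cardinal $\kappa$ is **weakly $\mathcal L$-compact** if every ${<}\kappa$-satisfiable $\mathcal L$-theory with at most $\kappa$ nonlogical symbols has a model. The least such cardinal is $\mathrm{wcn}(\mathcal L)$.

We consider four logics.

- $\mathcal L^{\mathrm{II}}_{\kappa,\omega}$ is $\mathcal L_{\kappa,\omega}$ with quantifiers over all subsets of the domain.
- $\mathcal L^{\mathrm{HO}}_{\kappa,\kappa}$ is $\mathcal L_{\kappa,\kappa}$ with quantifiers of all finite orders.
- $\mathcal L^{\aleph_0}_{\mathrm{stat},\kappa,\omega}$ is $\mathcal L_{\kappa,\omega}$ with variables $X$ for countably infinite subsets of the domain $A$, atomic formulas $x\in X$, and the quantifier $\mathrm{stat}$. The formula $\mathrm{stat}\,X\,\varphi(X)$ says that the sets satisfying $\varphi$ form a stationary subset of $[A]^{\aleph_0}$.
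- $\mathcal L^{\aleph_0,\mathrm{II}}_{\mathrm{stat},\kappa,\omega}$ also allows $\exists X$ and $\forall X$ for these variables.

**Theorem.** *For an uncountable cardinal $\kappa$, the following are equivalent:*

- (a) *$\kappa$ is weakly extendible;*
- (b) $\kappa=\mathrm{wcn}(\mathcal L^{\mathrm{II}}_{\kappa,\omega})$;
- (c) $\kappa=\mathrm{wcn}(\mathcal L^{\mathrm{HO}}_{\kappa,\kappa})$.

*If $V=L$, they are also equivalent to each of:*

- (d) $\kappa=\mathrm{wcn}(\mathcal L^{\aleph_0,\mathrm{II}}_{\mathrm{stat},\kappa,\omega})$;
- (e) $\kappa=\mathrm{wcn}(\mathcal L^{\aleph_0}_{\mathrm{stat},\kappa,\omega})$.

### Previous work

The equivalence of (a), (b) and (c) is Theorem 2.2 of Fuchino and Sakai [3]. A variant is due to Boney [1, Theorem 4.5], and the method goes back to Magidor [6]. See Lücke [5] for later work on weak compactness of strong logics.

The harder equivalence, with (d), is Theorem 4.6 of [3]. The proof there is the only one I know of. It applies Fodor's lemma to the order types in Jensen's global square sequence [4]. A second compactness argument transfers the resulting stationary set to some $L_{\bar\lambda}$, and coherence of the square sequence shows that $\bar\lambda$ is regular [3, Proposition 4.5]. A further characterization of weak extendibility, in terms of $H(\lambda)$, completes the proof [3, Lemma 4.7].

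The strength of stationary logic in $L$ was observed earlier. Shelah and Kaufmann showed that in $L$ it has the same Hanf number as second-order logic ([9, Theorem 4.3], quoted here from [8, Section 2]).

### What is new

The contribution is the proof of the $V=L$ part through Lemma 1 below. It needs no square sequence, and hence no fine structure. The second compactness argument and the passage through $H(\lambda)$ also disappear. Since the proof never uses $\exists X$ over countable sets, it gives (e) along with (d).

Section 3 is the standard argument of [6, 1, 3]. It is carried out once for all four logics, without the theory of weakly compact cardinals. No result of [3] is assumed.

We use two textbook facts about $L$ (see [2, Chapter II]). Let $\lambda$ be regular and uncountable, and let $\mathrm{ZF}^-$ be ZF without Power Set.

- **(L1)** $L_\lambda$ satisfies $\mathrm{ZF}^-$ and has a well-ordering definable without parameters.
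- **(L2)** (Gödel's condensation lemma.) The transitive collapse of an elementary submodel of $L_\lambda$ is some $L_\gamma$.

Lemma 1 borrows a device from the classical constructions of Kurepa trees and $\diamondsuit^+$-sequences in $L$, due to Solovay and Jensen (see [2, Chapter III]). If all elements of $L_\gamma$ are definable in it from finitely many parameters, then it is countable in every later $L_{\gamma'}$ satisfying $\mathrm{ZF}^-$.

## 2. Recognizing the sets $V_\theta$

Call a set **full** if it equals $V_\alpha$ for some ordinal $\alpha$. A **level** is a set $L_\gamma$ that satisfies $\mathrm{ZF}^-$. An element $a$ of a level $N$ is **full in $N$** if $a=V_\alpha\cap N$ for some $\alpha$. Since rank is absolute, this is a first-order property of $a$ in $N$.

Let $K$ be the set of all countable transitive sets $a$ such that

> $a$ is full in every level that contains $a$ and satisfies "$a$ is uncountable".

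Since $K\subseteq H(\omega_1)$, we have $|K|\le 2^{\aleph_0}$.

**Lemma 1.** *Assume $V=L$. An uncountable transitive set $A$ is full if and only if*
$$S=\{X\in[A]^{\aleph_0} : (X,\in)\cong(a,\in)\text{ for some }a\in K\}$$
*is stationary.*

*Proof.* Fix a regular uncountable $\lambda$ with $V_{\mathrm{rank}(A)+\omega}\subseteq L_\lambda$. Then $A$ is full if and only if it is full in $L_\lambda$. Write $\mathrm{Hull}(Z)$ for the set of elements definable in $L_\lambda$ from parameters in $Z$. By (L1), $\mathrm{Hull}(Z)\prec L_\lambda$.

Consider any countable $Y\prec L_\lambda$ with $A\in Y$. Let $\pi:Y\to N$ be the transitive collapse, and put $a=\pi(A)$. By (L2) and elementarity,

(1) $N$ is a level, $a$ is uncountable in $N$, and $a$ is full in $N$ if and only if $A$ is full.

Also, $\pi$ maps $Y\cap A$ isomorphically onto the transitive set $a$. Isomorphic transitive sets are equal, so

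(2) $Y\cap A\in S$ if and only if $a\in K$.

*Suppose $A$ is not full.* For every such $Y$, the level $N$ witnesses $a\notin K$, so $Y\cap A\notin S$. Hence $S$ misses the club of those $X\in[A]^{\aleph_0}$ with $X=\mathrm{Hull}(X\cup\{A\})\cap A$.

*Suppose $A$ is full.* Given a club $C\subseteq[A]^{\aleph_0}$, take
$$Y=\mathrm{Hull}(\{A,C\}).$$
By elementarity, $C\cap Y$ is a countable directed family with union $Y\cap A$. Thus $Y\cap A\in C$. By (2), it remains to show that $a\in K$.

Let $N'$ be a level containing $a$ in which $a$ is uncountable. Every element of $N$ is definable in $N$ from $\pi(A)$ and $\pi(C)$. If $N\in N'$, then $N'$ contains the satisfaction relation of $N$. By listing definitions, $N'$ then enumerates $N$, and hence $a$, by natural numbers. This is a contradiction.

So $N\notin N'$, and since both are levels, $N'\subseteq N$. By (1), $a=V_\alpha\cap N$ for some $\alpha$. As $a\subseteq N'\subseteq N$, we get $a=V_\alpha\cap N'$. Thus $a\in K$. ∎

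Let $E$ be a binary relation symbol. Say that a sentence in the signature $\{E\}$ **recognizes the hierarchy** if its uncountable models are, up to isomorphism, exactly the uncountable structures $(V_\theta,\in)$.

**Lemma 2.**

1. *(Magidor.) Some monadic second-order sentence recognizes the hierarchy.*
2. *If $V=L$ and $\kappa>2^{\aleph_0}$, then some sentence of $\mathcal L^{\aleph_0}_{\mathrm{stat},\kappa,\omega}$ recognizes the hierarchy.*

*Proof.* 1. We give a version in the style of Scott [7], which also covers successor $\theta$. The sentence first says that $E$ is well-founded and extensional, so we may identify the structure with a transitive set $A$. It then says that there is $H\subseteq A$ with
$$v=\bigcup_{u\in H\cap v}\mathcal P(u)\qquad\text{for all }v\in H\cup\{A\}.$$
Monadic quantifiers express this, because every subset of an element of $A$ is a subset of $A$.

If $A=V_\theta$, take $H=\{V_\alpha:\alpha<\theta\}$. Conversely, power sets and unions of full sets are full. So $\in$-induction shows that every $v\in H\cup\{A\}$ is full.

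2. For a countable transitive set $a$, the usual Scott formula $\psi_a(X)$ expresses $(X,E)\cong(a,\in)$. Explicitly, define $\delta_b$ for $b\in a$ by $\in$-recursion, and then $\psi_a$, by
$$\delta_b(x,X):\quad \forall y\in X\,\Big(y\mathrel Ex\leftrightarrow\bigvee_{c\in b}\delta_c(y,X)\Big),$$
$$\psi_a(X):\quad \Big(\bigwedge_{b\in a}\exists!x\in X\ \delta_b(x,X)\Big)\wedge\Big(\forall x\in X\bigvee_{b\in a}\delta_b(x,X)\Big).$$
By induction, $\delta_b$ defines $b$ in $(a,\in)$, so every copy of $a$ satisfies $\psi_a$. Conversely, suppose $\psi_a(X)$ holds, and let $f(b)$ be the element of $X$ satisfying $\delta_b$. Then $f:a\to X$ is onto, and the set of $E$-predecessors of $f(b)$ in $X$ is $f[b]$. By $\in$-induction $f$ is injective, so it is an isomorphism.

Now let $\sigma$ be the sentence
$$\mathrm{stat}\,X\ \bigvee_{a\in K}\psi_a(X).$$
Suppose $(A,E)$ is an uncountable model of $\sigma$. The countably infinite elementary substructures containing a given countable set form a club, so one of them is isomorphic to a transitive set. Hence $E$ is extensional and has no infinite descending sequence. Thus $(A,E)$ is isomorphic to a transitive set. By Lemma 1, an uncountable transitive set satisfies $\sigma$ exactly when it is full. ∎

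## 3. Proof of the theorem

Fix an uncountable cardinal $\kappa$, and let $\mathcal L$ be any of the four logics. Assume $V=L$ if it is one of the two stationary logics.

For infinite $\mu<\kappa$, the $\mathcal L$-theory
$$\Big\{\bigvee_{\alpha<\mu}d=c_\alpha\Big\}\cup\{d\ne c_\alpha:\alpha<\mu\}$$
is ${<}\mu$-satisfiable but has no model. So $\mathrm{wcn}(\mathcal L)\ge\kappa$. It therefore suffices to show that $\kappa$ is weakly $\mathcal L$-compact if and only if it is weakly extendible.

### From compactness to embeddings

Let $\kappa$ be weakly $\mathcal L$-compact, and let $\mu<\kappa$. For $s\subseteq\mu$, consider the sentence
$$\bigvee_{\alpha\in s}\neg P(c_\alpha)\ \vee\bigvee_{\alpha\in\mu\setminus s}P(c_\alpha),$$
which says that $\{\alpha:P(c_\alpha)\}\neq s$. The set of these $2^\mu$ sentences has no model, but each proper subset has one. Hence $2^\mu<\kappa$. In particular, $2^{<\kappa}=\kappa$ and $2^{\aleph_0}<\kappa$. By Lemma 2, some sentence $\sigma$ of $\mathcal L$ recognizes the hierarchy.

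Let $\theta>\kappa$ and $M\prec V_\theta$, with $\kappa+1\subseteq M$ and $|M|=\kappa$. Using $E$, a constant $d$, and constants $c_m$ for $m\in M$, form the theory $T$ consisting of:

- $\sigma$ and the first-order elementary diagram of $(M,\in)$;
- $\forall x\,\big(x\mathrel Ec_\alpha\leftrightarrow\bigvee_{\beta<\alpha}x=c_\beta\big)$ for each $\alpha<\kappa$;
- $d\mathrel Ec_\kappa$, and $d\ne c_\alpha$ for each $\alpha<\kappa$.

Any subset of $T$ of size less than $\kappa$ holds in $V_\theta$: interpret $c_m$ as $m$, and $d$ as an ordinal below $\kappa$ that the subset does not exclude. So $T$ has a model. This model is uncountable and satisfies $\sigma$, so we may take it to be an expansion of some $(V_{\bar\theta},\in)$.

Let $j(m)$ be the value of $c_m$. Then $j:M\to V_{\bar\theta}$ is elementary. The second group of axioms gives $j(\alpha)=\alpha$ for all $\alpha<\kappa$, by induction. By the third group, the ordinal $j(\kappa)$ has an element outside $\kappa$, so $j(\kappa)>\kappa$. Thus $\kappa$ is weakly extendible.

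### From embeddings to compactness

Let $\kappa$ be weakly extendible. We apply the definition only to ordinals $\theta$ that are limits of limit ordinals. By elementarity, $\bar\theta$ is then also a limit of limit ordinals.

Both $V_\theta$ and $V_{\bar\theta}$ compute satisfaction correctly. Indeed, along with a structure and a formula, they contain everything that the recursive definition of satisfaction refers to. This includes all finite iterated power sets of the domain (hence all clubs), all enumerations of countable subsets, and all sets of assignments to the formula's variables.

For $j:M\to V_{\bar\theta}$ as in the definition, we have

(3) if $x\in M$ and $|x|<\kappa$, then $x\subseteq M$ and $j(x)=j[x]$.

To see this, take a bijection $f:\mu\to x$ in $M$ with $\mu<\kappa$. Each $f(\xi)$ lies in $M$. Moreover, $j(f)$ maps $\mu$ onto $j(x)$, and $j(f)(\xi)=j(f(\xi))$.

If $\kappa$ were singular, $M$ would contain a cofinal $x\subseteq\kappa$ of size less than $\kappa$. Then $j(x)=x$ would be cofinal in $j(\kappa)>\kappa$, which is impossible. So $\kappa$ is regular, and $|H(\kappa)|=2^{<\kappa}=\kappa$. By (3) and $\in$-induction, every such $j$ fixes $M\cap H(\kappa)$ pointwise.

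Now let $T$ be a ${<}\kappa$-satisfiable $\mathcal L$-theory in a signature $\tau$ of size at most $\kappa$. By regularity, each formula has length less than $\kappa$. After renaming symbols and variables, we may therefore assume $\tau,T\subseteq H(\kappa)$.

Choose $\theta>\kappa$ as above, so large that every subset of $T$ of size less than $\kappa$ has a model in $V_\theta$. Choose $M\prec V_\theta$ of size $\kappa$ with $H(\kappa)\cup\{\kappa,\tau,T\}\subseteq M$, and let $j:M\to V_{\bar\theta}$ be given by weak extendibility. By elementarity,
$$V_{\bar\theta}\models\text{“every subset of }j(T)\text{ of size less than }j(\kappa)\text{ has a model”.}$$
But $T=j[T]\subseteq j(T)$, and $V_{\bar\theta}$ sees that $|T|\le\kappa<j(\kappa)$. So $V_{\bar\theta}$ contains a structure that it regards as a model of $T$. Since it computes satisfaction correctly, $T$ has a model. Thus $\kappa$ is weakly $\mathcal L$-compact. ∎
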